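# The rational HK theorem via dual cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Proietti and Yamashita proved that the topological K-theory of an ample groupoid with torsion-free stabilizers is rationally its periodicized homology. We give a short proof without spectra, ∞-categories or the localization approach to the Baum–Connes conjecture. We construct one sequence of locally compact spaces whose K-theory converges to the first invariant and whose cohomology converges to the second. The classical Chern character then gives the theorem.

## 1. Introduction

Throughout, $G$ is a second countable, locally compact, Hausdorff, ample groupoid with unit space $X$. We write $K^{\rm top}_*(G)=K^{\rm top}_*(G;C_0(X))$ for the domain of the Baum–Connes assembly map, and $H_*(G;-)$ for Crainic–Moerdijk homology [CM].

**Theorem 1** (Proietti–Yamashita [PY]). *If the stabilizers of $G$ are torsion-free, there is a homomorphism*
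$$\operatorname{ch}\colon K_i^{\rm top}(G)\longrightarrow\bigoplus_{k\ge0}H_{i+2k}(G;\mathbb Q)\qquad(i=0,1)$$
*that becomes an isomorphism after tensoring with $\mathbb Q$. In particular, if $G$ also satisfies the rational Baum–Connes conjecture, then $K_i(C_r^*G)\otimes\mathbb Q\cong\bigoplus_kH_{i+2k}(G;\mathbb Q)$.*

**Previous work.** This is the rational form of Matui's HK conjecture [Ma], whose original form is false [Sc, De]. Low-dimensional cases were obtained in [PY1, BDGW]. Deeley and Willett [DW] treated transformation groupoids using Raven's Chern character.

To my knowledge, the only previous proof in full generality is that of [PY]. It has four main steps:

1. Enhance $KK^G$ to a stable ∞-category.
2. Use the localization theorem of [BP] to express $K^{\rm top}_*(G)$ through a simplicial colimit.
3. Construct homotopy coherent transfers along étale maps.
4. Classify ∞-functors on a category of spans.

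**What is new.** We use none of these steps. We prove the following integral statement directly.

**Theorem 2.** *There are locally compact Hausdorff spaces $M_N$, for $N=2,4,6,\dots$, and open embeddings $M_N\times\mathbb R^2\subset M_{N+2}$, such that:*

*(a) $H_p(G;\Lambda)\cong\varinjlim_N H_c^{N-1-p}(M_N;\Lambda)$ for $p\in\mathbb Z$ and $\Lambda=\mathbb Z,\mathbb Q$;*

*(b) if the stabilizers are torsion-free, $K_i^{\rm top}(G)\cong\varinjlim_N K^{i+1}(M_N)$.*

*In both systems, the connecting maps multiply by the generator for $\mathbb R^2$ and then extend by zero.*

*Proof of Theorem 1.* For compact Hausdorff spaces, the classical Chern character from K-theory to rational Čech cohomology is natural, multiplicative and a rational isomorphism [Ka, §V.3]. Passing to one-point compactifications gives rational isomorphisms
$$K^{i+1}(M_N)\longrightarrow\bigoplus_{k\in\mathbb Z}H_c^{N-1-(i+2k)}(M_N;\mathbb Q).$$
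They commute with the connecting maps, because the Chern character of the Bott class is the orientation class of $\mathbb R^2$. Take the direct limit. ∎

Section 7 shows that this map is independent of choices. We do not compare it with the particular map constructed in [PY].

**The idea.** The face maps of the nerve of $G$ are many-to-one, which is why transfers appear in [PY]. We replace the nerve by a complex whose face maps are *injective*. Its dual cells then glue to a Hausdorff space $M_N$, and both parts of Theorem 2 are Poincaré duality, checked cell by cell.

The complex combines Milnor's join construction [Mi] with the extension property of Rado's graph [Ra]. Its dual is a commutative counterpart of the Kasparov–Skandalis dual of a coloured simplicial complex [KS, EM]. Obtaining a Chern character on $K^{\rm top}_*$ from the K-theory of dual spaces goes back to Baum and Connes [BC].

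## 2. Definitions and standard facts

All $G$-spaces are left $G$-spaces that are second countable, locally compact and Hausdorff. We write $P/G$ for the orbit space, and call $P$ *cocompact* if $P/G$ is compact. For $Y\subset X$, let $P|_Y$ be the part of $P$ over $Y$. Put $G_Y=s^{-1}(Y)$, with anchor map $r$. The K-theory of a space always has compact supports. Abbreviate
$$KK^G_*(P,Q)=KK_*^G(C_0(P),C_0(Q)),\qquad K_G^*(P)=K_*(C_0(P)\rtimes G).$$

By definition [Tu], $K_*^{\rm top}(G)=\varinjlim KK_*^G(P,X)$, where $P$ runs over the closed invariant cocompact subsets of the universal proper $G$-space $\underline EG$. Every proper $G$-space has a $G$-map to $\underline EG$, unique up to $G$-homotopy.

As in [BDGW, §2] and [PY], $H_*(G;\mathbb Z)=\operatorname{Tor}_*^{\mathbb ZG}(\mathbb ZX,\mathbb ZX)$, where $\mathbb ZG=C_c(G,\mathbb Z)$ and $\mathbb ZX=C_c(X,\mathbb Z)$. Also $H_*(G;\mathbb Q)=H_*(G;\mathbb Z)\otimes\mathbb Q$.

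We use three standard facts from operator K-theory.

**(F1) Formal properties** ([LG]; for exactness see [Tu] or [BP, §1.1]). The theory $KK^G$ is homotopy invariant and Bott periodic. It has a composition product and a graded commutative exterior product over $X$. By descent, it acts on the groups $K_G^*$.

Call a closed invariant set $P'\subset P$ *semisplit* if $C_0(P)\to C_0(P')$ has an equivariant, $C_0(X)$-linear, positive contractive section. Such a pair has a class in $KK_1^G(P',P\setminus P')$, compatible with products over $X$. This class induces the boundary maps of six-term exact sequences for both $KK_*^G(-,X)$ and $K_G^*(-)$.

**(F2) Morita equivalence** [MRW]. If $P$ is free and proper, then $K_G^*(P)\cong K^*(P/G)$. This is compatible with restriction to closed invariant sets, extension by zero from open invariant sets, and products with $\mathbb R^n$.

**(F3) Compression** [Bö, §6]. Let $Y\subset X$ be compact open. A class $x\in KK_*^G(G_Y,X)$ restricts to a non-equivariant class $x|_Y\in KK_*(C_0(G_Y|_Y),C(Y))$. The map
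$$KK_*^G(G_Y,X)\longrightarrow K^*(Y),\qquad x\longmapsto(x|_Y)_*[1_Y],$$
is an isomorphism. This is the compression isomorphism for the subgroupoid $Y$, which consists only of units. For a discrete group $\Gamma$, it reads $KK_*^\Gamma(C_0(\Gamma),\mathbb C)\cong K_*(\mathbb C)$.

## 3. A generic complex and its dual

Choose compact open bisections $E_{ij}\subset G$ for $i,j\ge1$, possibly empty, with $E_{ji}=E_{ij}^{-1}$ and $E_{ii}\subset X$, such that:

> **(∗)** For all $n\ge0$, all compact open bisections $V_1,\dots,V_n$, and all compact open $V\subset X$, there is $j>n$ with $E_{ij}=V_i$ for $i\le n$ and $E_{jj}=V$.

This is possible because $G$ has only countably many compact open subsets. List the requirements, give each its own index $j>n$, and let all unspecified entries be empty.

For a finite nonempty set $I$ of indices, define the $G$-space of *simplices of type $I$* by
$$S_I=\{(g_i)_{i\in I}\in G^I:\ r(g_i)=r(g_j)\text{ and }g_i^{-1}g_j\in E_{ij}\text{ for all }i,j\in I\}.$$
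The *faces* of $\sigma\in S_I$ are its restrictions $\sigma|_J\in S_J$, for $\emptyset\ne J\subset I$.

**Lemma 3.** *For $i\in I$, the coordinate $g_i$ identifies $S_I$ with $G_Y$ for a compact open $Y\subset X$. Consequently:*

- *$S_I$ is free and proper, and its anchor map is a local homeomorphism;*
- *$Y_I:=S_I/G$ is compact and totally disconnected;*
- *every face map $S_I\to S_J$ is a homeomorphism onto a clopen subset.*

*Proof.* Put $y=s(g_i)$. Then $g_j=g_ie_j$, where $e_j$ is the unique element of the bisection $E_{ij}$ with range $y$. It depends continuously on $y$. Such elements $e_j$ exist and satisfy $e_j^{-1}e_k\in E_{jk}$ exactly when $y$ lies in the compact open set
$$Y=X\cap\bigcap_{j,k\in I}E_{ij}E_{jk}E_{ki}.$$
For the last assertion, choose $i\in J$. The face map becomes an inclusion $G_Y\subset G_{Y'}$. ∎

Fix an even $N$ and put $[N]=\{1,\dots,N\}$. For $a,b\in[0,\infty)^N$, write
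$$\operatorname{supp}a=\{i:a_i>0\},\qquad\operatorname{zero}b=\{i:b_i=0\}.$$
With the convention $S_\emptyset=\emptyset$, define
$$Z_N=\{(\sigma,a):\sigma\in S_{\operatorname{supp}a}\},\qquad U_N=\{(\tau,b):\tau\in S_{\operatorname{zero}b}\}.$$
Thus $Z_N$ is the union of the *cells* $S_I\times(0,\infty)^I$, and $U_N$ is the union of the *dual cells* $S_I\times(0,\infty)^{I^c}$. Here $\emptyset\ne I\subset[N]$ and $I^c=[N]\setminus I$.

To topologize these sets, put
$$A_I=\{a:\emptyset\ne\operatorname{supp}a\subset I\},\qquad B_I=\{b:\emptyset\ne\operatorname{zero}b\subset I\}.$$
Passing to faces defines maps $S_I\times A_I\to Z_N$ and $S_I\times B_I\to U_N$, which we call *charts*. They are injective by Lemma 3. Give $Z_N$ and $U_N$ the finest topologies making the charts continuous.

**Lemma 4.** *The charts of $Z_N$ are closed embeddings, and those of $U_N$ are open embeddings. Both $Z_N$ and $U_N$ are free proper $G$-spaces; in particular, they are Hausdorff.*

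*Proof.* The charts for $I$ and $J$ overlap in $(S_I\cap S_J)\times A_{I\cap J}$, respectively $(S_I\cap S_J)\times B_{I\cap J}$, where $S_I\cap S_J$ is formed inside $S_{I\cap J}$. The overlap has the same topology in both charts. It is closed in both for $Z_N$, and open in both for $U_N$. This proves the first assertion.

Each chart is invariant and is a free proper $G$-space. So $Z_N$, a finite union of closed charts, is one too.

On $U_N$, the coordinate $b$ is continuous and invariant. Any two points with the same $b$ lie in one open chart, namely the chart for $I=\operatorname{zero}b$. Hence $U_N$ is Hausdorff. Likewise, if $u_n\to u$ and $g_nu_n\to u'$, then $u$ and $u'$ lie in one open chart, so $(g_n)$ has a convergent subsequence. This is properness. Freeness, local compactness and second countability follow from the charts. ∎

Finally, put
$$P_N=\Big\{(\sigma,a)\in Z_N:\sum a_i=1\Big\},\qquad M_N=U_N/G.$$
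The space $P_N$ is proper and cocompact, and $Z_N\cong P_N\times(0,\infty)$.

The charts with $I\subset[N]$ identify $Z_N$ with a closed subset of $Z_{N+2}$, and $U_N\times(0,\infty)^2$ with an open subset of $U_{N+2}$. This gives the embeddings in Theorem 2.

When $G$ is a group, $P_N/G$ is a finite simplicial complex, and $M_N$ is an open thickening of it in $\partial[0,\infty)^N\cong\mathbb R^{N-1}$.

## 4. Homology: proof of Theorem 2(a)

Let $R_p=\bigoplus_{|I|=p+1}C_c(S_I,\mathbb Z)$. On the summand $I$, define
$$d=\sum_{i\in I}\varepsilon(I,i)\,d_i,\qquad\varepsilon(I,i)=(-1)^{\#\{j\in I\,:\,j>i\}},$$
where $d_i$ is extension by zero along $S_I\to S_{I\setminus\{i\}}$. These are the usual simplicial signs, with vertices listed in decreasing order. Augment by the map $R_0\to\mathbb ZX$ that sums over fibres.

**Lemma 5.** *$R_\bullet\to\mathbb ZX$ is a projective resolution over $\mathbb ZG$.*

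*Proof.* By Lemma 3, each summand has the form $\mathbb ZG\cdot1_Y$, so it is projective.

The simplices over $x\in X$ form a simplicial complex $\Sigma_x$. Its vertices are the pairs $(g,i)$ with $r(g)=x$ and $s(g)\in E_{ii}$. Call $(g,i)$ and $(h,j)$ *near* if $g^{-1}h\in E_{ij}$. The simplices are exactly the finite nonempty sets of pairwise near vertices. We have two facts.

1. The vertices near a given vertex have distinct indices, because each $E_{ij}$ is a bisection.
2. Finitely many vertices with distinct indices are all near some vertex $(x,j)$, with $j$ arbitrarily large. This follows from (∗).

Let $f\colon L\to\Sigma_x$ be a simplicial map from a finite complex, and let $v$ be a vertex of $L$. The images of $v$ and its neighbours are near $f(v)$. By the two facts, they are all near a vertex $w$ whose index has not yet been used. Changing $f(v)$ to $w$ gives a contiguous, hence homotopic, simplicial map.

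Do this for every vertex of $L$ in turn. The image vertices now have distinct indices, so by the second fact the image lies in a cone. Thus $f$ is null-homotopic. Since $\Sigma_x$ is also nonempty, its augmented chain complex is exact.

Restriction to the fibre over $x$ maps the augmented complex $R_\bullet$ onto that of $\Sigma_x$. A chain that vanishes over $x$ vanishes over a neighbourhood of $x$. Hence every cycle $z$ is a boundary locally over $X$. By compactness, finitely many disjoint compact open sets $V_k\subset X$ cover the image of its support and satisfy $1_{V_k}z=1_{V_k}dc_k$ for some chains $c_k$. Then $z=d\sum_k1_{V_k}c_k$. ∎

Taking coinvariants, we see that $H_*(G;\Lambda)$ is the homology of
$$C_p=\bigoplus_{|I|=p+1}C(Y_I,\Lambda),$$
with the same formula for $d$. Here $C(Y_I,\Lambda)$ denotes locally constant functions. Let $C^N_\bullet$ be the subcomplex with $I\subset[N]$. We show that it is the cellular cochain complex of $M_N$.

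Filter $M_N$ by the open sets $\{|\operatorname{zero}b|\le p+1\}$. The $p$-th stratum is
$$\coprod_{I\subset[N],\ |I|=p+1}Y_I\times(0,\infty)^{I^c}.$$
Since $Y_I$ is compact and totally disconnected, the compactly supported cohomology of this stratum is $C_p^N$, concentrated in degree $N-1-p$. As for CW complexes, these groups and the connecting maps between them form a complex that computes $H_c^*(M_N;\Lambda)$.

Orient the dual cell by the multivector $\omega_I$ with $e_I\wedge\omega_I=e_1\wedge\dots\wedge e_N$, where $e_I$ is the increasing wedge of the basis vectors indexed by $I$. Then
$$e_i\wedge\omega_I=\varepsilon(I,i)\,\omega_{I\setminus\{i\}}.$$
So the incidence number between the faces $I$ and $I\setminus\{i\}$ of the orthant is $\varepsilon(I,i)$.

By naturality, the connecting map on the summand $I$ can be computed in the open product chart $Y_I\times B_I$ and then extended by zero. It is therefore $\sum_i\varepsilon(I,i)d_i=d$. Thus
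$$H_c^{N-1-p}(M_N;\Lambda)\cong H_p(C_\bullet^N).$$

Passing from $N$ to $N+2$ replaces $\omega_I$ by $\omega_I\wedge e_{N+1}\wedge e_{N+2}$. Hence the connecting map of Theorem 2 is induced by $C^N_\bullet\subset C_\bullet^{N+2}$. Taking the limit proves (a). ∎

## 5. The spaces $P_N$ classify proper actions

This is the only section that uses torsion-freeness.

**Lemma 6.** *Assume the stabilizers of $G$ are torsion-free. Every cocompact proper $G$-space $P$ has a $G$-map to some $P_N$. Any two such maps become $G$-homotopic in a later $P_{N'}$.*

*Proof.* Let $q\colon P\to P/G$ be the orbit map. Its target is compact and metrizable. A *patch* is a closed set $F\subset P/G$ together with a $G$-map $g\colon q^{-1}(F)\to G$. Two patches have a continuous transition function $g^{-1}g'\colon F\cap F'\to G$.

*Patches exist locally.* The stabilizers of the action are finite and torsion-free, so the action is free. The set $\{(gp,p):g\notin X\}$ therefore misses the diagonal, and it is closed by properness. So every point has a compact neighbourhood $K$ with $gK\cap K=\emptyset$ for all $g\notin X$. The action map $G\times_XK\to P$ is then a proper injection, and $gk\mapsto g$ is a patch over $q(K)$.

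*Maps come from atlases.* An *atlas* is a finite family of patches $(F_i,g_i)$, indexed by distinct positive integers, such that the interiors of the $F_i$ cover $P/G$ and each $g_i^{-1}g_j$ takes values in $E_{ij}$. Choose a partition of unity $(a_i)$ on $P/G$ with $a_i=0$ off $F_i$. For large $N$, it defines a $G$-map
$$P\to P_N,\qquad p\mapsto\big((g_i(p))_{i\in\operatorname{supp}a(qp)},\,a(qp)\big).$$
This map is continuous, because over each closed set $\bigcap_{i\in I}F_i\cap\{\operatorname{supp}a\subset I\}$ it factors continuously through the chart for $I$. By linear interpolation, its homotopy class does not depend on the partition of unity. In particular, enlarging the atlas does not change the class.

Conversely, let $P\to P_N$ be a $G$-map with coordinates $g_i,a_i$. Then the patches $(\{a_i\ge\frac1{2N}\},g_i)$ form an atlas. Replacing the $a_i$ by the normalized weights $\max(a_i-\frac t{2N},0)$, for $0\le t\le1$, deforms the given map to a map defined by this atlas.

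*Claim.* Let $\mathcal A_1,\dots,\mathcal A_m$, with $m\ge0$, be atlases with pairwise disjoint index sets contained in $[N]$. Then there is an atlas $\mathcal B$, with all indices greater than $N$, such that every $\mathcal A_k\cup\mathcal B$ is an atlas.

To prove this, take a finite family $\mathcal C$ of patches that includes those of every $\mathcal A_k$ and whose interiors cover $P/G$. Its transition functions have compact domains, and compact open bisections cover $G$. By the Lebesgue number lemma, we can cover $P/G$ by the interiors of finitely many closed sets $F$ so small that:

- $F$ lies in the domain of some patch of $\mathcal C$;
- every transition function of $\mathcal C$ maps the part of $F$ where it is defined into one compact open bisection.

Restrict a patch of $\mathcal C$ to each such $F$. These are the patches of $\mathcal B$, and we index them one at a time. Let $(F,h)$ be the next one. For each patch $(F_i,g_i)$ that already has an index, including those of the $\mathcal A_k$, the function $g_i^{-1}h$ takes values in a compact open bisection $V_i$. Also, $h^{-1}h$ takes values in a compact open $V\subset X$. Now (∗) supplies a suitable index, larger than $N$ and all earlier indices. This proves the claim.

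The case $m=0$ gives the existence of a map. Given two atlases, the case $m=1$ lets us make their index sets disjoint without changing the homotopy classes. The case $m=2$ then shows that these classes agree. ∎

The cocompact subsets of $\underline EG$ have the same universal property as the $P_N$. So the two directed systems map to each other by maps that are eventually inverse up to homotopy. All these maps and homotopies are proper, being $G$-maps between cocompact proper $G$-spaces. Therefore
$$K_i^{\rm top}(G)\cong\varinjlim_NKK_i^G(P_N,X)\cong\varinjlim_NKK_{i+1}^G(Z_N,X).\tag{1}$$

## 6. Duality: proof of Theorem 2(b)

Fix an even $N$ and consider the incidence space
$$W=\{((\sigma,a),(\tau,b))\in Z_N\times_XU_N:\ \tau\text{ is a face of }\sigma\}.$$
On $W$ we have $\operatorname{zero}b\subset\operatorname{supp}a$, so $a+b\in(0,\infty)^N$.

**Lemma 7.** *$W$ is open in $Z_N\times_XU_N$, and $a+b\colon W/G\to(0,\infty)^N$ is proper.*

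*Proof.* A point of $W$ with $\operatorname{zero}b=J$ lies in the open set
$$\{a_j>0\text{ for all }j\in J\}\times_X(S_J\times B_J).$$
This set has two continuous maps to $S_J$ over $X$, namely $\sigma|_J$ and the chart coordinate. Since $S_J\to X$ is a local homeomorphism, the set where they agree is open. It contains the given point and lies in $W$.

Let $K\subset(0,\infty)^N$ be compact. Its preimage in $W/G$ is the union, over $I$, of continuous images of the compact spaces
$$Y_I\times\{(a,b)\in[0,\infty)^{2N}:\operatorname{supp}a\subset I,\ \min_ib_i=0,\ a+b\in K\}.\qquad∎$$

Let $\mathcal I$ be a family of nonempty subsets of $[N]$. We assume that it is either a *complex* (closed under taking nonempty subsets) or a singleton $\{I\}$. Put
$$Z_{\mathcal I}=\{\operatorname{supp}a\in\mathcal I\}\subset Z_N,\qquad U_{\mathcal I}=\{\operatorname{zero}b\in\mathcal I\}\subset U_N,\qquad W_{\mathcal I}=W\cap(Z_{\mathcal I}\times_XU_{\mathcal I}).$$

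The set $W_{\mathcal I}$ is open in $Z_{\mathcal I}\times_XU_{\mathcal I}$. It is also closed in $W$: for a complex it is cut out by $\operatorname{supp}a\in\mathcal I$, and for a singleton by $\operatorname{supp}a\subset I\subset\operatorname{zero}b$.

We may therefore pull the Bott generator $\beta\in K^0((0,\infty)^N)$ back to $W_{\mathcal I}/G$ along $a+b$, and then extend by zero. By (F2), this gives a class
$$\theta_{\mathcal I}\in K_G^0(Z_{\mathcal I}\times_XU_{\mathcal I}).$$
Define the duality map
$$D_{\mathcal I}\colon KK_*^G(Z_{\mathcal I},X)\to K_G^*(U_{\mathcal I}),\qquad D_{\mathcal I}(x)=(x\otimes1)_*\theta_{\mathcal I}.$$

**Proposition 8.** *$D_{\mathcal I}$ is an isomorphism. It is natural for inclusions of complexes.*

*Proof.* **One cell.** Let $\mathcal I=\{I\}$, and write $S=S_I\cong G_Y$. Then
$$Z_{\mathcal I}\times_XU_{\mathcal I}=(S\times_XS)\times(0,\infty)^I\times(0,\infty)^{I^c}.$$
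Here $W_{\mathcal I}=\Delta\times(0,\infty)^N$, where $\Delta$ is the diagonal, and $a+b$ is the projection to $(0,\infty)^N$. So $\theta_{\mathcal I}=[1_{\Delta/G}]\times\beta$. By Bott periodicity, it suffices to show that
$$KK_*^G(S,X)\to K_G^*(S),\qquad x\mapsto(x\otimes1_S)_*[1_{\Delta/G}],\tag{2}$$
is an isomorphism.

For any $G$-space $Q$, the clopen set $Q|_Y=Q\times_XY$ meets every orbit of the free $G$-space $Q\times_XS$ exactly once. Thus $C_0(Q|_Y)$ is the full corner of $C_0(Q\times_XS)\rtimes G$ cut out by $1\otimes1_Y$, and this realizes (F2).

Represent $x$ by a Kasparov cycle $(\mathcal H,T)$. The projection $1\otimes1_Y$ commutes with $T\otimes1$. Cutting the descended cycle for $x\otimes1_S$ down by it on both sides gives $(\mathcal H|_Y,T|_Y)$. So $(x\otimes1_S)_*$ is identified with $(x|_Y)_*\colon K^*(S|_Y)\to K^*(Y)$. Under this identification, $\Delta/G$ is $Y\subset S|_Y$. Hence (2) is the isomorphism (F3).

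**Adding a cell.** We induct on the size of a complex $\mathcal I$, the empty case being trivial. Let $I\in\mathcal I$ be maximal. Write $Z,U,\theta,D$ for the objects attached to $\mathcal I$. Use one prime for $\mathcal I\setminus\{I\}$ and two primes for $\{I\}$. Then $Z'$ is closed in $Z$ with complement $Z''$, and $U''$ is closed in $U$ with complement $U'$.

Both closed sets are semisplit. Indeed, the Borsuk–Dugundji extension theorem gives positive contractive linear extension operators
$$C_0\big(A_I\setminus(0,\infty)^I\big)\to C_0(A_I),\qquad C_0\big((0,\infty)^{I^c}\big)\to C_0(B_I).$$
Tensor them with the identity of $C_0(S_I)$. The first extends functions on $Z'$ across the closed chart for $I$. The second extends functions on $U''$ to the open chart for $I$, and then by zero to $U$. Let $\partial\in KK_1^G(Z',Z'')$ and $\delta\in KK_1^G(U'',U')$ be the resulting classes.

By (F1), the following diagram has exact rows:
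$$\begin{array}{ccccccc}
KK_*^G(Z',X)&\to&KK_*^G(Z,X)&\to&KK_*^G(Z'',X)&\xrightarrow{\ \partial\ }&KK_{*+1}^G(Z',X)\\
\downarrow{\scriptstyle D'}&&\downarrow{\scriptstyle D}&&\downarrow{\scriptstyle D''}&&\downarrow{\scriptstyle D'}\\
K_G^*(U')&\to&K_G^*(U)&\to&K_G^*(U'')&\xrightarrow{\ \delta\ }&K_G^{*+1}(U').
\end{array}$$
We check that it commutes up to sign. Write res for restriction and ext for extension by zero.

Since $I$ is maximal, $W_{\mathcal I}$ lies in the open set
$$O=(Z\times_XU)\setminus(Z'\times_XU'').$$
So the construction of $\theta$ factors through a class $\hat\theta\in K_G^0(O)$. The sets
$$Z'\times_XU'=O\cap(Z'\times_XU),\qquad Z''\times_XU''=O\cap(Z\times_XU'')$$
are closed in $O$. By construction, $\hat\theta$ restricts on them to $\theta'$ and $\theta''$. Hence
$$(\mathrm{res}\otimes1)_*\theta=(1\otimes\mathrm{ext})_*\theta',\qquad(1\otimes\mathrm{res})_*\theta=(\mathrm{ext}\otimes1)_*\theta''.\tag{3}$$

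These two closed sets are disjoint, and their complement in $O$ is $Z''\times_XU'$. The pair $(\theta',\theta'')$ extends over $O$, so its boundary in $K_G^1(Z''\times_XU')$ vanishes. By naturality, the boundary of $\theta'$ can be computed in the open subset $Z\times_XU'$ of $O$, and that of $\theta''$ in the open subset $Z''\times_XU$. Hence
$$(\partial\otimes1)_*\theta'=\pm(1\otimes\delta)_*\theta''.\tag{4}$$

Apply $x\otimes1$ to the three identities in (3) and (4), with $x$ in the appropriate group of the top row. Graded commutativity of the exterior product gives
$$D(x\circ\mathrm{res})=\mathrm{ext}_*D'(x),\qquad\mathrm{res}_*D(x)=D''(x\circ\mathrm{ext}),\qquad D'(x\circ\partial)=\pm\delta_*D''(x).$$
These are the three squares. The five lemma shows that $D$ is an isomorphism. Iterating the first square gives naturality. ∎

Now let $\mathcal I$ consist of all nonempty subsets of $[N]$. Proposition 8 and (F2) give
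$$KK_*^G(Z_N,X)\cong K^*(M_N).\tag{5}$$
Viewed at stage $N+2$, the same $\mathcal I$ has $Z_{\mathcal I}=Z_N$ and $U_{\mathcal I}=U_N\times(0,\infty)^2$. Its class $\theta_{\mathcal I}$ is the stage $N$ class times the Bott class of $(0,\infty)^2$. By naturality, the isomorphisms (5) therefore commute with the connecting maps. Together with (1), this proves Theorem 2(b), and hence Theorem 1. ∎

## 7. Independence of choices

Although Theorem 1 does not require it, the map $\operatorname{ch}$ does not depend on the family $(E_{ij})$.

On classes coming from $P_N$, it depends only on the finite matrix $(E_{ij})_{i,j\le N}$. Indeed, this matrix determines the isomorphism (5). It also determines $H_*(C_\bullet^N)\to H_*(G;\mathbb Q)$, since an augmented complex of projectives maps to a given resolution uniquely up to homotopy. An even permutation of $[N]$ changes nothing, because it preserves $\beta$ and the orientation convention of Section 4.

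Given two families, any class in $K_*^{\rm top}(G)$ comes from the same even stage $N$ in both. Form the block diagonal sum of the two $N\times N$ matrices, in either order, and extend it to a family satisfying (∗). The two orders compute the two Chern characters of the class. They differ by an even permutation, so the results agree.
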